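\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\Ql{\overline{\mathbb Q}_\ell}
\def\Qp{\overline{\mathbb Q}_p}
\def\A{\mathbb A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\FT}{FT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Twists by Witt vector characters of small conductor]{The equidistribution of $L$-functions of twists by Witt vector characters of small conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

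\begin{abstract}
Sawin proved that the $L$-functions of the twists of Galois representations of $\mathbb F_q(x)$ by characters of conductor dividing $\infty^{d+1}$ become equidistributed and independent as $q\to\infty$, provided $d\geq 4$. We determine exactly which representations have this property for $d=3$ in every characteristic, and for $d=2$ in every characteristic except $3$. In the one remaining case we prove it for all representations with infinite geometric image. The error term is uniform in the field and in the representations, and the classification of finite simple groups is no longer needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

We give two statements. The first concerns Galois representations and automorphic forms and has hypotheses that are easy to check. The second concerns sheaves and gives a necessary and sufficient condition. Earlier work and the method are discussed after them.

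Let $\mathbb F_q$ have characteristic $p$ and algebraic closure $k$, and let $Q$ run over the powers of $q$. Fix a prime $\ell\neq p$, an embedding $\iota:\Ql\to\mathbb C$, and an integer $d\geq 2$. A character $\Lambda$ of $W_{d,Q}=(\mathbb F_Q[t]/t^{d+1})^\times/\mathbb F_Q^\times$ defines a lisse rank one sheaf $\L_\Lambda$ on $\A^1_{\mathbb F_Q}$. Its trace function is $\Lambda(1-xt)$, which we abbreviate to $\Lambda(x)$.

Call a $\Ql$-sheaf $\F$ on $\A^1_{\mathbb F_q}$ \emph{admissible} if it is a geometrically irreducible middle extension, $\iota$-pure of some weight $w$. Let $m$ be its rank, $s_1,\dots,s_m$ its slopes at $\infty$, and $c_\F$ the degree of its Artin conductor on $\A^1$. Put
\[N=c_\F+\sum_{j=1}^m\left(\max(d,s_j)-1\right).\]
We say that $\Lambda$ is \emph{good} for $\F$ if $\F\otimes\L_\Lambda$ has slopes $\max(d,s_j)$ at $\infty$. All but at most $mQ^{d-1}$ characters are good. For these, $L(\F\otimes\L_\Lambda,s)=\det(1-\varphi_\Lambda Q^{(w+1)/2-s})$ for a conjugacy class $\varphi_\Lambda$ in $U(N)$ \cite[\S4]{Sawin}.

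Given admissible $\F_1,\dots,\F_r$ and a continuous class function $f$ on $\prod_iU(N_i)$, write $\langle f\rangle(z_1,\dots,z_r)$ for the mean of $f$ on the coset of $\prod_iSU(N_i)$ with determinants $z_i$. Summing over the characters that are good for every $\F_i$, set
\[\Delta_Q(f)=\frac1{Q^d}\sum_\Lambda\Big(f(\varphi_{\Lambda,1},\dots,\varphi_{\Lambda,r})-\langle f\rangle(\det\varphi_{\Lambda,1},\dots,\det\varphi_{\Lambda,r})\Big).\]
This notation applies to Galois representations through their middle extension sheaves.

\begin{theorem}\label{main-galois}
Let $\rho_1,\dots,\rho_r$ be finitely ramified $\iota$-pure $\ell$-adic Galois representations of $\mathbb F_q(x)$ which are geometrically irreducible and pairwise geometrically non-isomorphic. For example, they may be attached to cuspidal automorphic representations as in \cite[Theorem 1.1]{Sawin}. Let $d\geq2$, and suppose that for each $i$ one of the following holds:
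\begin{enumerate}
\item $d\geq4$, or $d=3$ and $p\neq2,5$;
\item $(p,d)\neq(3,2)$ and $\rho_i$ is ramified at some place other than $\infty$;
\item the geometric Galois group has infinite image under $\rho_i$.
\end{enumerate}
Then $\lim_{Q\to\infty}\Delta_Q(f)=0$ for every continuous class function $f$.
\end{theorem}

For the exact statement, let $\L_{\psi(g)}$ be the Artin--Schreier sheaf of a polynomial $g$, and let $\FT$ be the Fourier transform. All isomorphisms in the next definition are geometric.

\begin{defi}\label{exceptional}
An irreducible middle extension $\F$ is \emph{quadratic} if for every $u\in k$ there is $\xi\in k$ with $\F(x+u)\cong\F(x)\otimes\L_{\psi(\xi x)}$. An admissible $\F$ is \emph{exceptional} if $N\geq2$ and one of the following holds:
\begin{enumerate}
\item[(a)] $d=2$ or $(p,d)=(2,3)$, and $\F$ is quadratic;
\item[(b)] $(p,d)=(5,2)$, and $\F$ is isomorphic to $\L_{\psi(g)}$ or to $\L_{\psi(cx^2)}\otimes\FT(\L_{\psi(g)})$, with $c\in k$ and $\deg g=3$;
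\item[(c)] $(p,d)=(5,3)$, and $\F\cong\L_{\psi(g)}$ with $\deg g\leq3$.
\end{enumerate}
\end{defi}

Typical quadratic sheaves are the $\L_{\psi(g)}$ with $g=\sum_ic_ix^{1+p^i}$, and the sheaf $\FT(\L_{\psi(x^{1+p^n})})$ of rank $p^n$.

\begin{theorem}\label{main-sheaf}
Let $\F_1,\dots,\F_r$ be admissible and pairwise geometrically non-isomorphic, and let $d\geq2$.
\begin{enumerate}
\item Suppose $(p,d)\neq(3,2)$. Then $\Delta_Q(f)\to0$ for all continuous class functions $f$ if and only if no $\F_i$ is exceptional.
\item Suppose $(p,d)=(3,2)$. Then $\Delta_Q(f)\to0$ for all such $f$ if every $\F_i$ has infinite geometric monodromy.
\item Whenever this convergence holds, each character $f$ of $\prod_iU(N_i)$ satisfies $|\Delta_Q(f)|\leq CQ^{-1/2}$, where $C$ depends only on $f$ and $N_1,\dots,N_r$.
\end{enumerate}
\end{theorem}

Sawin \cite[Theorems 1.1--1.3]{Sawin} proved the convergence for $d\geq4$. He computed an eighth moment and applied a theorem of Guralnick and Tiep \cite{GT} which rests on the classification of finite simple groups. The constant sheaf had been treated for $d\geq3$ by Katz \cite[Theorem 5.1]{KatzWitt}, who met the exceptions $(2,3)$ and $(5,3)$. Squarefree conductors are studied in \cite{HKR} and \cite{FFK}. For $d=2$ the closest result we know is the classification by Katz and Tiep \cite[Theorem 11.2.3]{KT} of families of polynomial exponential sums with finite monodromy. It covers $\F=\L_{\psi(x^n)}$, and for those sheaves it agrees with Definition \ref{exceptional} when $p\neq3$. The uniformity in part (3) was anticipated in \cite{Sawin}, and follows from \cite{QST} once the monodromy is known.

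Nothing of this kind holds for $d=1$, where the family is $\FT(\F)$, an essentially arbitrary irreducible sheaf. We do not obtain a complete list of exceptions for $(p,d)=(3,2)$. That list is certainly longer: by \cite[Theorem 11.2.3]{KT} it contains $\L_{\psi(x^7)}$ and $\L_{\psi(x^{(3^n+1)/2})}$ for all $n\geq2$.

Our proof uses only the fourth moment. By Larsen's alternative \cite{Larsen}, the monodromy group then contains $SL_N$ or is finite, and we analyse the finite case $p$-adically. Finiteness makes the normalized character sums integral, and averaging over dilations shows that this is impossible under hypothesis (1) of Theorem \ref{main-galois}. For $d=2$, Stickelberger's theorem restricts the base $p$ digits of the exponents that occur in the trace function modulo $p$. Testing finiteness with Stickelberger's theorem is a method of Katz; see \cite{KT,GR}. We turn the restriction on digits into a bound on the eigenvalues of tame inertia. The tools are Dwork's trace formula \cite{Dwork} and the Cartier operators familiar from Christol's theorem \cite{Christol}, and the bound is analogous to that of Raynaud \cite{Raynaud}. Classical results on finite linear groups finish the argument.

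\section{Preliminaries}

\subsection{Witt vector characters}

Fix an embedding of $\overline{\mathbb Q}\subset\mathbb C$ into $\Qp$. Let $\O$ be the valuation ring of $\Qp$, identify its residue field with $k$, and normalize $\ord p=1$. Let $[x]$ be the Teichm\"uller lift of $x$, and let $\psi(x)=\exp(2\pi i\Tr(x)/p)$ on $\mathbb F_Q$. For $j=np^e$ with $p\nmid n$, and $a\in\mathbb F_Q$, put
\[\lambda_{j,a}(x)=\exp\left(2\pi i\Tr[ax^n]/p^{e+1}\right).\]
By the decomposition of big Witt vectors into $p$-typical ones \cite{KatzWitt}, the characters of $W_{d,Q}$ correspond bijectively to the points $a\in\mathbb F_Q^d$, with $\Lambda_a(x)=\prod_{j\leq d}\lambda_{j,a_j}(x)$. These are the trace functions of the fibers $\L_a$ of a lisse rank one sheaf $\L_{univ}$ on $\A^1\times\A^d$. That sheaf is a tensor product of pullbacks, by the monomials $a_jx^n$, of rank one sheaves on $\A^1$ of Swan conductor $p^e$.

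The functions $\Lambda(x)$ form a group. It is stable under Galois conjugation and dilation of $x$. Up to roots of unity it is also stable under translation, as the substitution $t\mapsto t/(1-ut)$ shows. We have $\lambda_{1,b}(x)=\psi(bx)$, and
\begin{equation}\label{shift}
\lambda_{2,a}(x+u)=\lambda_{2,a}(x)\lambda_{2,a}(u)\psi(a^*ux),\qquad a^*=\begin{cases}2a&p>2,\\a^2&p=2.\end{cases}
\end{equation}
For $p=2$ this comes from $[x+u]\equiv[x]+[u]+2[\sqrt{xu}]\pmod 4$. So the sheaf attached to $\lambda_{2,a}$ is quadratic. When $p=2$, so is $\L_{\psi(ax^3)}$.

A function $h:\mathbb F_Q\to\Qp$ has a unique expansion $h(b)=\sum_{j=0}^{Q-1}c_j(h)[b]^j$. Here $c_0(h)=h(0)$, and for $1\leq j\leq Q-1$,
\begin{equation}\label{coeff}
\sum_bh(b)[b]^{Q-1-j}=(Q-1)c_j(h)+\epsilon Qh(0),
\end{equation}
where $\epsilon=1$ if $j=Q-1$ and $\epsilon=0$ otherwise. Thus each $c_j(h)$ is an $\O$-linear combination of values of $h$. If $j$ has base $p$ digits $j_i$, Stickelberger's theorem says that
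\begin{equation}\label{stick}
\ord c_j(\psi)=\frac{1}{p-1}\sum_ij_i.
\end{equation}

\subsection{Fourier transforms and quadratic sheaves}

Here the ground field is algebraically closed. We use the following facts from \cite{Laumon} and \cite[\S\S7.3--7.5]{ESDE}. The Fourier transform exchanges translations with twists by the sheaves $\L_{\psi(\xi x)}$. It exchanges these sheaves with the punctual ones, and it permutes all other irreducible middle extensions $\K$. For such $\K$, with slopes $s_j$ at $\infty$:
\begin{enumerate}
\item[(F1)] If all $s_j\geq2$, then $\FT(\K)$ is lisse on $\A^1$ with slopes at most $2$.
\item[(F2)] If $\K$ is lisse on $\A^1$, then $\FT(\K)$ has rank $\sum_j\max(s_j-1,0)$, so some $s_j$ exceeds $1$. If moreover $\K$ has rank $2$ and slopes $3/2$, then $\FT(\K)$ is lisse of rank $1$ and slope $3$.
\end{enumerate}

Let $\Sigma(\K)$ be the group of pairs $(u,\xi)$ with $\K(x+u)\cong\K\otimes\L_{\psi(\xi x)}$.

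\begin{lemma}\label{quadratic}
An irreducible middle extension $\K$ is quadratic if and only if $\Sigma(\K)$ is infinite. This property is preserved by enlarging the ground field, and by $\FT$ when $\FT(\K)$ is not punctual. A quadratic $\K$ is lisse on $\A^1$, and $\End\K$ is a sum of rank one sheaves.
\end{lemma}

\begin{proof}
The group $\Sigma(\K)$ is the locus where $H^2_c(\A^1,\K(x+u)\otimes\K^\vee\otimes\L_{\psi(-\xi x)})\neq0$. So it is a constructible, hence closed, subgroup of $\mathbb G_a^2$, and its formation commutes with field extension. Its projection to the $u$-line has finite kernel, because every self-twist of $\K$ occurs generically in $\End\K$. The projection is therefore onto exactly when $\Sigma(\K)$ is infinite. The Fourier transform swaps $u$ and $\xi$ up to sign.

Let $\K$ be quadratic. Its finite set of singularities is translation invariant, hence empty. The semisimple sheaf $\End\K$ is translation invariant, so each irreducible constituent is fixed by infinitely many translations. The Fourier transform of that constituent has infinitely many self-twists, so it is punctual.
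\end{proof}

\subsection{Finite linear groups}

We use two classical theorems.

\emph{Blichfeldt's theorem} \cite{Blichfeldt}: if all eigenvalues of an element of a finite primitive subgroup of $GL_N(\mathbb C)$ lie at angle less than $\pi/3$ from one of them, then the element is scalar.

\emph{Glauberman's theorem} \cite[Theorem 13.6]{Isaacs}: let $P$ be a finite $p$-group, let $\gamma$ have order prime to $p$, and consider a representation of $P\rtimes\langle\gamma\rangle$ which is irreducible on $P$ and has $\det\gamma=1$. Then $\tr\gamma$ is, up to sign, the degree of an irreducible character of the centralizer of $\gamma$ in $P$. In particular it is plus or minus a power of $p$.

Write $\Ad V$ for the trace zero part of $\End V$. If a group acts irreducibly on $\Ad V$, then it is primitive on $V$. Also each of its normal subgroups is scalar or irreducible, since the fixed space in $\Ad V$ is a subrepresentation. The next lemma belongs to the known theory of quadratic elements (see \cite{Wales}), and we include a short proof.

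\begin{lemma}\label{icosahedral}
Let $G\subset GL(V)$ be finite and irreducible on $\Ad V$. Suppose some $g\in G$ has just the eigenvalues $\zeta^{\pm1}$, where $\zeta=e^{2\pi i/5}$, with equal multiplicities. Then $\dim V=2$.
\end{lemma}

\begin{proof}
The operator $J=(g-g^{-1})/(\zeta-\zeta^{-1})$ is an involution of trace zero. Let $g'$ be a conjugate not commuting with $g$, let $J'$ be its involution, and let $\Gamma=\langle g,g'\rangle$. Since $\Gamma$ spans the algebra generated by two involutions, its irreducible constituents have dimension at most $2$. On one of dimension $2$ its image is an irreducible subgroup of $SL_2$ generated by elements of order $5$, so it is $SL_2(\mathbb F_5)$.

Two such constituents with the same projective kernel are isomorphic. Indeed $\Gamma$ has no character of order $2$, and the trace of $g$ distinguishes the two representations of $SL_2(\mathbb F_5)$ of degree $2$. By Goursat's lemma, $[\Gamma,\Gamma]$ therefore acts as a full product of copies of $SL_2(\mathbb F_5)$, one for each isomorphism class. If $V$ were not $\Gamma$-isotypic, some element would have exactly the eigenvalues $1,e^{\pm\pi i/5}$, against Blichfeldt's theorem. So $V$ is isotypic, and $JJ'+J'J$ is a scalar. This scalar is twice the cosine of the angle between two five-fold axes of an icosahedron, so it is nonzero.

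Now let $J_1,J_2,J_3$ be conjugates of $J$, where $J_1$ and $J_2$ commute with each other but not with $J_3$. Write $J_3J_i+J_iJ_3=c_i\neq0$. Then $[J_3,J_1J_2]=c_1J_2-c_2J_1$. The left side is symmetric in the indices $1,2$ and the right side is antisymmetric, so $J_1=\pm J_2$. Thus being non-commuting or equal up to sign is an equivalence relation on the conjugates of $J$.

These conjugates span the simple Lie algebra $\Ad V$. Distinct classes commute, so each generates an ideal, and there is only one class. Hence the square of every element of $\Ad V$ is scalar, which forces $\dim V=2$.
\end{proof}

\section{Sheaf construction and the fourth moment}

Let $\F$ be admissible. After a constant twist we may assume $w=0$. Let $F$ be its trace function, and set
\[\G=R^1pr_{2!}(pr_1^*\F\otimes\L_{univ})(1/2),\qquad S(\Lambda)=-Q^{-1/2}\sum_{x\in\mathbb F_Q}F(x)\Lambda(x).\]
We recall from \cite[Lemmas 4.3--4.10]{Sawin} that there is a set $T\subset k$ of size at most $m$ such that the good characters are the points of $U=\{a\in\A^d:a_d\notin T\}$. On $U$, the sheaf $\G$ is lisse of rank $N$ and pure of weight $0$, with Frobenius classes $\varphi_\Lambda$. Our coordinates differ slightly from those of \cite{Sawin}. The proofs use only that $\L_a\otimes\L_{a'}^{-1}$ has slope at most $d$, with equality exactly when $a_d\neq a'_d$.

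At every $\Lambda$, good or not, $S(\Lambda)$ is the trace of Frobenius on $\G$ and is bounded independently of $Q$, unless $\F\otimes\L_\Lambda$ is geometrically constant. On a line in $U$ along which only $a_1$ varies, $\G$ is the Fourier transform of some $\F\otimes\L_a$. So it is irreducible there, with slopes at most $2$ by (F1).

Now take $\F_1,\dots,\F_r$ as in Theorem \ref{main-sheaf} and intersect the sets $U$. Let $G_i\subset GL(V_i)$ be the geometric monodromy group of $\G_i$, and let $G_{geom}$ be that of $\bigoplus_i\G_i$. The moment computation below is the one in \cite{Sawin}.

\begin{prop}\label{alternative}
Each $G_i$ is finite or contains $SL_{N_i}$. If $G_i\supset SL_{N_i}$ for all $i$, then $G_{geom}\supset\prod_iSL_{N_i}$.
\end{prop}

\begin{proof}
Consider indices $i,j$ with $N_i,N_j\geq2$. As $d\geq2$, the mean over $\Lambda$ of $\Lambda(x_1)\Lambda(x_2)\overline{\Lambda(y_1)\Lambda(y_2)}$ is $1$ if the multisets $\{x_1,x_2\}$ and $\{y_1,y_2\}$ agree, and is $0$ otherwise. Quasi-orthogonality of trace functions gives
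\[Q^{-d}\sum_\Lambda|S_i(\Lambda)|^2|S_j(\Lambda)|^2=1+\delta_{ij}+o(1).\]
The $O(Q^{d-1})$ characters outside $U$ contribute $o(1)$. Indeed their terms are bounded, except possibly for two terms of size $O(Q^2)$, and these occur only if $N_i$ or $N_j$ equals $d-1$, so that $d\geq3$.

By the trace formula and \cite{WeilII}, the $G_{geom}$-invariants of $\End V_i\otimes\End V_j$ thus have dimension $1+\delta_{ij}$. So the nonzero $\Ad V_i$ are irreducible and pairwise non-isomorphic. The Lie algebra of $G_{geom}$ is semisimple \cite[1.3.9, 3.4.12]{WeilII}, so it is a subrepresentation of $\bigoplus_i\Ad V_i$. It is therefore the sum of some of the $\Ad V_i$, and both claims follow.
\end{proof}

\section{Monodromy calculation}

Fix one admissible $\F$ with $N\geq2$. Let $G\subset GL(V)$ be the geometric monodromy group of $\G$. We have just seen that it is irreducible on $\Ad V$. This section proves:

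\begin{theorem}\label{finite}
\leavevmode
\begin{enumerate}
\item If $\F$ is exceptional, then $G$ is finite.
\item If $G$ is finite, then $\F$ has finite geometric monodromy.
\item If $G$ is finite and $(p,d)\neq(3,2)$, then $\F$ is exceptional.
\end{enumerate}
\end{theorem}

These statements are geometric, so we may enlarge $q$ and twist by constants at will.

\subsection{The exceptional sheaves}

\begin{proof}[Proof of Theorem \ref{finite}(1)]
In case (a), restrict $\G$ to the $a_1$-line over the algebraic closure of $k(a_2,\dots,a_d)$. The monodromy group of this restriction is normal in $G$. The restriction is the Fourier transform of the quadratic sheaf $\F\otimes\L_a$. By Lemma \ref{quadratic} its monodromy group has abelian image in $PGL_N$, and this image is nontrivial by irreducibility. So $G$ does not contain $SL_N$.

In cases (b) and (c) we have $N=2$. For good $\Lambda$ we have $|S(\Lambda)|=Q^{-1/2}|\sum_y\psi(h(y))|$ with $h$ cubic; for the rank two sheaves this follows by evaluating the Gauss sum over $x$. After a translation we may take $h=\alpha y^3+\beta y$. If $\eta$ is a non-square, then
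\[2\sum_y\psi(h(y))=\sum_z\psi(h(z^2))+\sum_z\psi(h(\eta z^2)).\]
As $z^6=z\cdot z^5$, both sums on the right are Gauss sums of quadratic forms on the $\mathbb F_5$-vector space $\mathbb F_Q$, so they are divisible by $\sqrt Q$. Hence $|S(\Lambda)|^2$ is an integer of $\mathbb Q(\sqrt5)$ with both conjugates in $[0,4]$. There are finitely many of these, so by Chebotarev's theorem $G$ does not contain $SL_2$.

In all cases $G$ is finite by Proposition \ref{alternative}.
\end{proof}

\subsection{Integrality}

\emph{For the rest of this section, $G$ is finite.} A power of any Frobenius element centralizes $G$, so it is scalar. We may therefore assume that the arithmetic monodromy group of $\G$ on $U$ is also $G$.

\begin{lemma}\label{integral}
For every $Q$ and every $\Lambda$, good or not, $S(\Lambda)$ is an algebraic integer.
\end{lemma}

\begin{proof}
We use the semicontinuity argument of \cite{KatzSemi}. Let $Z$ be the line through $\Lambda$ in the $a_d$ direction. On $\A^1\times Z$ the complex $pr_1^*\F\otimes\L_{univ}[2]$ is perverse. Since $pr_2$ is affine, $Rpr_{2!}$ sends it to perverse degrees $\geq0$, so $\G|_Z$ has no punctual sections. The stalk at $\Lambda$ thus embeds in the inertia invariants of $\G|_{Z\cap U}$, and its Frobenius eigenvalues are roots of unity.

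This settles the claim unless $\F\otimes\L_\Lambda$ is geometrically constant. In that case $S(\Lambda)=-\sqrt QF(0)=\sum_bS(\Lambda'\lambda_{1,b})$ for any $\Lambda'$, and we choose $\Lambda'$ with a different last coordinate.
\end{proof}

By Fourier inversion, $F$ takes algebraic values.

\begin{prop}\label{large-d}
The sheaf $\F$ has finite geometric monodromy. Moreover $d=2$, or $d=3$ and $p\in\{2,5\}$.
\end{prop}

\begin{proof}
Let $x_0$ be a point where $\F$ is lisse, and enlarge $q$ so that $x_0\in\mathbb F_q$. Let $a\in\mathbb F_p^d$ be nonzero. Let $\alpha$ and $\beta$ run over the eigenvalues of the $q$-Frobenius on $\F_{x_0}$ and on $H^1_c(\A^1_k,\L_a)$. Over $\mathbb F_{q^n}$ put $K_n=\sum_x\Lambda_a(x)=-\sum\beta^n$. Then
\[\sum_{u\in\mathbb F_{q^n}}\Lambda_a(u(x-x_0))=K_n+(q^n-K_n)1_{x=x_0}.\]
Multiply by $q^{-n/2}F(x)$ and sum over $x$. By Lemma \ref{integral},
\[q^{-n/2}\Big(q^n+\sum\beta^n\Big)\Big(\sum\alpha^n\Big)\]
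is an algebraic integer for every $n\geq1$. It is a sum of $n$th powers with positive multiplicities, so each $\alpha\beta/\sqrt q$ is an algebraic integer.

For $\Lambda_a=\lambda_{2,1}$, the number $\beta/\sqrt q$ is a root of unity, so $\alpha$ is an algebraic integer. A twist of $\F$ is the normalized inverse Fourier transform of a sheaf with finite arithmetic monodromy, so $\F$ is pure of weight $0$ for every complex embedding. Hence $\alpha$ is a root of unity. This holds for all $x_0$, so $\F$ has finite monodromy \cite[\S8.14]{ESDE}.

For general $a$, the same argument for $\overline{\Lambda_a}$, followed by complex conjugation, shows that $\overline\alpha\beta/\sqrt q$ is integral. Since $|\alpha|=1$, so is $\beta^2/q$. Therefore
\[\ord\sum_{x\in\mathbb F_p}\Lambda_a(x)\geq\tfrac12\qquad\text{for all }a\in\mathbb F_p^d.\]
This fails in each case that we wish to exclude.
\begin{itemize}
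\item For $p=2$, $d\geq4$, the character $\lambda_{4,1}$ gives $1+\zeta_8$, of valuation $1/4$.
\item For $p=3$, $d\geq3$, the character $\lambda_{3,1}$ gives $1+\zeta_9+\zeta_9^{-1}$, of valuation $1/3$.
\item For $p=5$, $d\geq4$, the character $\lambda_{4,1}$ gives $1+4\zeta_5$, of valuation $1/4$.
\item For $p\geq7$, $d\geq3$, take $\psi(g)$ with $g=x^3+x$, and let $e=\lceil(p-1)/3\rceil$. In $\mathbb F_p$, the sum $\sum_xg(x)^i$ vanishes for $i<e$ and equals $-1$ or $-e$ for $i=e$. Expanding in powers of $\zeta_p-1$ gives valuation $e/(p-1)<1/2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Digits and Cartier operators}

\emph{Until the final proof of this section, $d=2$ and $p\neq3$.} The monodromy group $H$ of $\G$ on the geometric generic $a_1$-line is normal in $G$. Geometric connectedness of fibers is a constructible property, so $H$ is also the geometric monodromy group on the line $a_2=a$ for all but finitely many $a$. Fix such an $a\notin T$, write $b=a_1$, and let $\H$ be the restriction of $\G$ to this line. Enlarging $q$, we may assume that $\H$ has arithmetic monodromy group $H$.

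Call a base $p$ digit \emph{large} if it is at least $2$ when $p$ is odd, and if it equals $1$ when $p=2$. Let $\omega(j)$ count the large digits of $j$.

\begin{lemma}\label{digits}
If $h$ is a Galois conjugate of the trace function of $\H$ on $\mathbb F_Q$, then $\ord c_j(h)\geq\omega(j)/p$.
\end{lemma}

\begin{proof}
The argument works for any embedding into $\Qp$, so we treat the trace function itself. Let $\mathcal R$ be the $\O$-span of the functions $\Lambda(x)$ on $\mathbb F_Q$. It is a ring. Extend $S$ to all functions by its defining formula. Then $S(\mathcal R)\subset\O$ by Lemma \ref{integral}, and expanding $\psi(bx)$ gives
\[c_j(h)=c_j(\psi)\,S\left(\lambda_{2,a}(x)[x]^j\right).\]

Let $p$ be odd and $\ord\pi=1/(p-1)$. Take the coefficient of $[u]^{p^i}$ in $\psi(ux)$ and in $\psi(ux^2)$. By \eqref{coeff} and \eqref{stick}, $\mathcal R$ contains $\pi[x]^{p^i}$ and $\pi[x]^{2p^i}$. So it contains $\pi^e[x]^j$ with $e=\sum_i\lceil j_i/2\rceil$, and
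\[\ord c_j(h)\geq\frac1{p-1}\sum_i\lfloor j_i/2\rfloor.\]

For $p=2$ we have $\lambda_{2,u}(x)\equiv1+(\zeta_4-1)\sum_i[ux]^{2^i}\pmod2$. So $\mathcal R$ contains $(\zeta_4-1)[x]^{2^i}$, and $\ord c_j(h)\geq\frac12\sum_ij_i$.
\end{proof}

Let $\operatorname{Spec}B\to\A^1_{\mathbb F_q}$ be the geometrically connected $H$-cover that trivializes $\H$. For a finite $\mathbb F_p[H]$-module $(M,\rho)$, put $D(M)=(M\otimes_{\mathbb F_p}B)^H$. This is an exact functor, and $D(M)$ is free of rank $n=\dim M$ over $\mathbb F_q[b]$. After choosing a basis of $M$, its elements are columns $v\in B^n$ with $g(v)=\rho(g)^{-1}v$. We write $v^{(p)}$ for the entrywise power. As $B$ is \'etale over $\mathbb F_q[b]$, the formula
\[v=\sum_{i=0}^{p-1}b^i(C_iv)^{(p)}\]
defines semilinear operators $C_0,\dots,C_{p-1}$ on $D(M)$, functorial in $M$.

Choose a $\mathbb Z[H]$-lattice $\Omega$ such that $\Omega\otimes\mathbb C$ contains $V$ and is a sum of Galois conjugates of $V$. Its character is rational. So $g$ and $g^{-1}$ have the same characteristic polynomial on $\Omega$, and the set of composition factors of $\Omega/p\Omega$ is closed under duality.

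\begin{lemma}\label{nilpotent}
Any product of the operators $C_i$ in which a large index occurs is locally nilpotent on $D(\Omega/p\Omega)$.
\end{lemma}

\begin{proof}
After passing to a power, the product is $C=C_{j_{\nu-1}}\cdots C_{j_0}$, where $Q=p^\nu$ is a power of $q$. Put $j=\sum j_ip^i\geq1$ and $j(e)=j(1+Q+\dots+Q^{e-1})$.

Let the columns of $X\in GL_n(B)$ be a basis of $D(\Omega/p\Omega)$. Then $X=X^{(Q)}A$ with $A\in GL_n(\mathbb F_q[b])$. In this basis $C$ is the linear operator $y\mapsto\Psi(b^{-j}Ay)$, where $\Psi(\sum y_ib^i)=\sum y_{Qi}b^i$. The matrix
\[A_e(b)=A(b^{Q^{e-1}})\cdots A(b^Q)A(b)\]
equals $(X^{(Q^e)})^{-1}X$. So its value at $b\in\mathbb F_{Q^e}$ is conjugate to the action on $\Omega/p\Omega$ of the Frobenius at $b$, or of its inverse.

Lift $A$ to a polynomial matrix $\tilde A$ over the Witt vectors of $\mathbb F_q$, and define $\tilde C$ and $\tilde A_e$ by the same formulas. Restrict $C$ and $\tilde C$ to vectors of degree at most $\delta$, for any $\delta\geq\deg\tilde A$. Since $\tilde C^ey=\Psi^e(b^{-j(e)}\tilde A_ey)$, the trace of $\tilde C^e$ is the sum over $i\geq0$ of the coefficients of $b^{j(e)+(Q^e-1)i}$ in $\tr\tilde A_e$. In other words,
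\[\tr\tilde C^e=c_{j(e)}(\tilde h_e),\qquad\text{where }\tilde h_e(b)=\tr\tilde A_e([b])\text{ on }\mathbb F_{Q^e}.\]
Let $h_e$ be the trace function of $\Omega$ on $\mathbb F_{Q^e}$. Define
\[L(z)=\exp\sum_{e\geq1}\frac{z^e}{e}\sum_{b\in\mathbb F_{Q^e}}h_e(b)[b]^{Q^e-1-j(e)},\]
and define $\tilde L(z)$ in the same way from $\tilde h_e$. Both are Euler products over the closed points of $\A^1_{\mathbb F_Q}$, and corresponding factors agree modulo $p$. By \eqref{coeff},
\[\tilde L(z)=\frac{\det(1-z\tilde C)}{\det(1-Qz\tilde C)\det(1-Qz\tilde A(0))^{\epsilon}}.\]
Hence $L(z)\equiv\det(1-zC)\pmod p$.

On the other hand, up to the factor at $0$, $L(z)$ is the Artin $L$-function of a Kummer twist of $\Omega$, so it is rational. As $\omega(j(e))\geq e$, Lemma \ref{digits} and \eqref{coeff} show that the inner sums in its definition tend to $0$ $p$-adically. So all its reciprocal zeros and poles have positive valuation, and $L(z)\equiv1\pmod p$. Thus $\det(1-zC)=1$.
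\end{proof}

\begin{lemma}\label{minimal}
Let $M$ be a composition factor of $\Omega/p\Omega$. Then $D(M)$ contains a finite nonzero $\mathbb F_q$-subspace $E$ such that $E=\sum_iC_iE$ and $C_iE=0$ for all large $i$. If $p=2$, then $M$ is trivial.
\end{lemma}

\begin{proof}
The module $D(M)$ is a subquotient of $D(\Omega/p\Omega)$. The latter is a union of finite subspaces stable under all $C_i$, namely those given by a sufficiently large bound on the degree. So $D(M)$ has a minimal nonzero finite stable subspace $E$, and minimality gives $E=\sum_iC_iE$.

The products containing a large index act on $E$ as a semigroup of nilpotent $\mathbb F_p$-linear maps. By Levitzki's theorem such a semigroup kills a nonzero vector. Its common kernel is an $\mathbb F_q$-subspace stable under all $C_i$, so it is $E$.

If $p=2$, then $v=(C_0v)^{(2)}$ for all $v\in E$. The entries of $v$ are then $2^e$th powers for every $e$, so they are constant. Hence $M$ has nonzero invariants and is trivial.
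\end{proof}

\subsection{Inertia at infinity}

In this subsection $p\geq5$. Let $K$ be the completion of the geometric function field of $B$ at a place over $\infty$. Let $\deg$ be the negative of its valuation, with $\deg b=1$. The degree of a matrix is the largest degree of an entry. Write the inertia group as $I=P\rtimes\langle\gamma\rangle\subset H$, with $P$ the wild part and $\gamma$ of order $\kappa$. Choose $\gamma$ to multiply $b^{-1/\kappa}$ by the reduction of $e^{2\pi i/\kappa}$.

\begin{lemma}\label{irreducible}
The representation $V$ is irreducible under $I$.
\end{lemma}

\begin{proof}
Let $h$ be the trace function of $\H$ on $\mathbb F_Q$, with $Q=p^\nu$. Then
\[\sum_b|h(b)|^2=Q|h(0)|^2+(Q-1)\sum_{j+j'\in\{Q-1,\,2Q-2\}}c_j(h)c_{j'}(\overline h).\]
In each position, one of the digits of $j$ and $j'$ is large. By Lemma \ref{digits} the total has valuation at least $\nu/p$. So no Frobenius eigenvalue on $H^1_c(\A^1_k,\End\H)$ is a root of unity. But this space contains $(\End V)^I/(\End V)^H$, on which Frobenius has finite order. Hence $(\End V)^I=(\End V)^H$, which consists of scalars.
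\end{proof}

\begin{lemma}\label{linear}
Let $M$ be a composition factor of $\Omega/p\Omega$. There is an invertible matrix $X$ with columns in $D(M)$ such that $X=X^{(p)}A$, where $A$ and $A^{-1}$ are polynomial in $b$ of degree at most $1$. Moreover $\deg X^{\pm1}\leq1/(p-1)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the mean slope of the regular representation of $I$. Its slopes are at most $2$, because those of the faithful representation $V$ are, and one of them is $0$. So $0\leq\sigma<2$. The different of $K$ over $k((1/b))$ has exponent $|I|-1+\sigma|I|$. Writing $b\partial_b$ in terms of a uniformizer, we get
\[\deg(b\partial_by)\leq\deg y+\sigma\qquad(y\in K).\]

Take $E$ from Lemma \ref{minimal}, and let $\delta$ be the largest degree of an element of $E$. For $v\in E$ we have $v=(C_0v)^{(p)}+b(C_1v)^{(p)}$, so
\[(C_1v)^{(p)}=\partial_bv,\qquad(C_0v)^{(p)}=v-b\partial_bv.\]
Since $E=C_0E+C_1E$, this gives $p\delta\leq\delta+\sigma$. Thus $\delta<2/(p-1)\leq1/2$.

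The span of $E$ over the fraction field of $B$ lies in the span of $E^{(p)}$, and the two have the same dimension. So this span is stable under $v\mapsto v^{(p)}$ and comes from an $\mathbb F_p$-subspace of $M$. That subspace is $H$-stable, so it is $M$.

Choose $E'\subset D(M^\vee)$ in the same way. The pairing $D(M)\times D(M^\vee)\to\mathbb F_q[b]$ has degree less than $1$ on $E\times E'$, so it takes constant values there. As both spaces span, each embeds in the $\mathbb F_q$-dual of a space of dimension $\dim M$ inside the other. Hence they have dimension $\dim M$ and are dual to each other.

Let the columns of $X$ be a basis of $E$, so that those of ${}^tX^{-1}$ are a basis of $E'$. The displayed relation for $v$ shows that $X=X^{(p)}A$ with $A$ of degree at most $1$. The same relation in $E'$ shows that ${}^tA^{-1}$ is polynomial of degree at most $1$. The bounds now follow from $X^{(p)}=XA^{-1}$ and $(X^{-1})^{(p)}=AX^{-1}$.
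\end{proof}

\begin{lemma}\label{tame}
\leavevmode
\begin{enumerate}
\item Every eigenvalue of $\gamma$ on $V$ is $e^{2\pi i\theta}$ with $|\theta|\leq1/(p-1)$.
\item If $\gamma=1$, then every composition factor of $\Omega/p\Omega$ is trivial.
\item If $p=5$ and $\gamma^2=-1$, then $[P,P]$ acts trivially on every such factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$, $X$, $A$ as in Lemma \ref{linear}, and let $n=\dim M$.

(1) Choose $Y\in GL_n(k)$ such that $\rho'=Y\rho Y^{-1}$ is upper triangular on $I$. The preimage under $YX$ of the standard flag of $K^n$ is $I$-stable, so it is defined over $k((1/b))$. Hence there is $Y'\in GL_n(k[[1/b]])$ such that $X'=YXY'$ is upper triangular. We still have $\deg X'^{\pm1}\leq1/(p-1)$, and $g(X')=\rho'(g)^{-1}X'$ for $g\in I$.

The diagonal entries $y_i$ of $X'$ therefore satisfy $|\deg y_i|\leq1/(p-1)$ and $g(y_i)=\rho'_{ii}(g)^{-1}y_i$. They are fixed by $P$, so they lie in $k((b^{-1/\kappa}))$. Thus $\rho'_{ii}(\gamma)$ is the reduction of $e^{2\pi i\deg y_i}$. Since $\gamma$ has order prime to $p$, letting $M$ vary proves the claim.

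(2) Here $I$ is a $p$-group, so it fixes a nonzero $\mu\in M^\vee$. The row vector $y=\mu X$ lies in $k((1/b))^n$. From $y=\mu X$ and $\mu=yX^{-1}$ we get $|\deg y|\leq1/(p-1)$, so $\deg y=0$. Let $y_0\neq0$ be its constant term. Comparing polynomial parts in $y=y^{(p)}A$ gives $y_0=y_0^{(p)}A$. So $\mu_0=y_0X^{-1}$ satisfies $\mu_0^{(p)}=\mu_0$, which means that $\mu_0\in M^\vee$. Since $\mu_0X$ is constant, $\mu_0$ is fixed by $H$, and $M$ is trivial.

(3) Now $\gamma^2=-1$ on $\Omega$, so every $\deg y_i$ is $\pm1/4$. Let $Z$ and $Z'$ be the reductions to $k$ of the integral matrices $b^{-1/4}X'$ and $b^{-1/4}X'^{-1}$. They are triangular, $Z'Z=0$, and in each diagonal position one of them has a nonzero entry. So $\operatorname{im}Z=\ker Z'$. For $g\in P$ we have $\rho'(g)Z=Z$ and $Z'\rho'(g)=Z'$. Thus $P$ acts trivially on $\operatorname{im}Z$ and on the quotient by it, so it acts through an abelian group.
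\end{proof}

\subsection{Identification of the sheaf}

Let $H_0$ be the subgroup of $H$ acting trivially on all composition factors of $\Omega/p\Omega$. It is a normal $p$-subgroup, because $\Omega$ is faithful.

\begin{prop}\label{dichotomy}
Either $H$ is a $p$-group, or $p=5$, $N=2$, and $P$ acts on $V$ by two distinct characters which $I$ exchanges.
\end{prop}

\begin{proof}
If $p=2$, then $H=H_0$ by Lemma \ref{minimal}. So let $p\geq5$.

Suppose first that $V$ is irreducible under $P$. Then $N$ is a power of $p$. Also $\det\gamma=1$, since $\A^1_k$ has no Galois covers of degree prime to $p$. By Glauberman's theorem, each $\tau_j=\tr(\gamma^j)/N$ is rational, with $|\tau_j|=1$ or $0<|\tau_j|\leq1/5$. The spectrum of $\gamma$ is therefore Galois stable. By Lemma \ref{tame}(1) it lies in the closed right half-plane, so it consists of roots of unity of orders $1$, $4$ and $6$. Let $x_1,x_4,x_6$ be their proportions.

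If $x_6>0$, then $\tau_4=1-3x_6/2\leq1/5$, so $x_6\geq8/15$. Then $\tau_1=x_1+x_6/2$ lies in $[4/15,1)$, which is impossible. So $x_6=0$. If $x_1\neq1$, then $0<x_1=\tau_1\leq1/5$, and $\tau_2=2x_1-1$ lies in $(-1,-3/5]$, which is also impossible. Hence $\gamma=1$, and $H=H_0$ by Lemma \ref{tame}(2).

Suppose next that $V$ is reducible under $P$. By Lemma \ref{irreducible} and Clifford's theorem for the cyclic quotient $I/P$, it is a sum of $e\geq2$ distinct irreducible representations of $P$, permuted cyclically by $\gamma$. The spectrum of $\gamma$ is then stable under multiplication by $e$th roots of unity. Lemma \ref{tame}(1) forces $e=2$, $p=5$ and $\gamma^2=-1$.

In particular $N$ is even. The largest normal $5$-subgroup of $H$ is normal in $G$ and cannot be irreducible, so it is scalar. It contains $H_0$, so $[P,P]$ is scalar by Lemma \ref{tame}(3). Each noncentral element of $P$ is thus conjugate in $P$ to a nontrivial scalar multiple of itself, and has trace zero on both constituents. As the constituents differ, some central $z\in P$ acts on them by different scalars. A power of $z\gamma z^{-1}\gamma^{-1}$ then acts on them by $e^{2\pi i/5}$ and $e^{-2\pi i/5}$. Lemma \ref{icosahedral} gives $N=2$.
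\end{proof}

\begin{prop}\label{level-two}
If $d=2$, $p\neq3$ and $G$ is finite, then $\F$ is exceptional.
\end{prop}

\begin{proof}
Suppose $H$ is a $p$-group. Then $I=H$, since otherwise $\mathbb P^1_k$ would have a connected \'etale cover of degree $p$. The last nontrivial ramification subgroup of a $p$-group is central, hence scalar on $V$. So $\End\H$ has slopes less than $2$.

Let $Z$ be the center of the image of $H$ in $PGL(V)$. It is nontrivial and normalized by $G$, so its preimage is irreducible. By Schur's lemma, each eigenspace of $Z$ on $\End V$ is a line spanned by an invertible operator. These lines are stable under $H$. Each defines a lisse rank one summand $\mathcal N$ of $\End\H$ with $\H\otimes\mathcal N\cong\H$. Its slope is an integer less than $2$, so $\mathcal N\cong\L_{\psi(ub)}$. As $\H$ is irreducible and $N\geq2$, some $u$ is nonzero.

By Fourier inversion, $\F\otimes\L_{(0,a)}$ is invariant under translation by $u$. By \eqref{shift}, $(u,-a^*u)\in\Sigma(\F)$. For infinitely many $a$ we have found such a $u\neq0$. So $\Sigma(\F)$ is infinite, and $\F$ is quadratic.

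Now consider the second case of Proposition \ref{dichotomy}. The two characters of $P$ extend to the inertia group of $k((b^{-1/2}))$, with Swan conductor at most $4<p$. So they agree on $P$ with $\L_{\psi(h(\pm b^{1/2}))}$ for a polynomial $h$ of degree at most $4$. Let $c$ be its quartic coefficient. The slopes of $\H\otimes\L_{\psi(-cb^2)}$ are then equal, lie in $\frac12\mathbb Z$, and are at most $3/2$. By (F2) they equal $3/2$, and
\[\H\cong\L_{\psi(cb^2)}\otimes\FT(\L_{\psi(g)})\]
with $g$ cubic. Invert the Fourier transform. If $c=0$, we get $\F\otimes\L_{\psi(ax^2)}\cong\L_{\psi(g)}$. If $c\neq0$, completing the square in $b$ gives
\[\F\otimes\L_{\psi(ax^2)}\cong\L_{\psi(-x^2/4c)}\otimes\FT\left(\L_{\psi(g(2cy)-cy^2)}\right).\]
Both outcomes fall under Definition \ref{exceptional}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(2) and (3)]
By Propositions \ref{large-d} and \ref{level-two}, only part (3) with $d=3$ and $p\in\{2,5\}$ remains. For $c\notin T$, put $\F_c=\F\otimes\L_{\psi(cx^3)}$. The restriction of $\G$ to the plane $a_3=c$ is the sheaf attached to $\F_c$ with $d=2$. It has finite monodromy and rank $N\geq2$, so $\F_c$ is exceptional for $d=2$.

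If $p=2$, then $\F_c$ and $\L_{\psi(cx^3)}$ are quadratic, so $\F$ is quadratic.

Let $p=5$. If $\F_c$ and $\F_{c'}$ were both quadratic with $c\neq c'$, then for every $u$ the sheaf $\F$ would have a self-twist of the form $\L_{\psi(3(c-c')ux^2+\xi x)}$. That is impossible, so we may choose $c\notin T$ with $\F_c$ not quadratic. Its slopes are at least $3$, while those of the rank two sheaves in (b) are at most $2$. So $\F_c\cong\L_{\psi(g)}$ with $g$ cubic, and $\F$ is as in (c).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main-sheaf}]
Suppose that $G_i$ is finite for some $i$ with $N_i\geq2$. The arithmetic monodromy group normalizes $G_i$, so it is finite modulo scalars. Hence $|\tr\varphi_{\Lambda,i}|^2$ lies in a finite set independent of $Q$. Let $f$ be a nonnegative polynomial in $|\tr\varphi_i|^2$ that vanishes exactly on this set. Then $\langle f\rangle$ is a positive constant and $\Delta_Q(f)\to-\langle f\rangle$. So the convergence fails.

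Suppose there is no such $i$. Then $G_{geom}\supset\prod_iSL_{N_i}$ by Proposition \ref{alternative}. We prove the bound in (3) for an irreducible character $f$. The convergence for all continuous $f$ then follows from the Peter--Weyl theorem.

If $f$ has degree one, then $\Delta_Q(f)=0$. Otherwise $\langle f\rangle=0$, and $f(\varphi_{\Lambda,1},\dots,\varphi_{\Lambda,r})$ is the trace function of a lisse sheaf $\mathcal V$ on $U$ which is pure of weight $0$ and has no geometric coinvariants. By \cite{WeilII},
\[|\Delta_Q(f)|\leq Q^{-1/2}\sum_j\dim H^j_c(U_k,\mathcal V).\]
The sheaf $\mathcal V$ is a direct summand of a tensor product of copies of the $\G_i$ and their duals, whose shape depends only on $f$.

By \cite[Theorem 1.1]{QST}, complexes on affine spaces have a complexity which bounds the sum of their compactly supported Betti numbers. It remains bounded, uniformly in $p$, under tensor products, duality, and direct and inverse images by polynomial maps of bounded degree. On $\A^1$ it is the larger of the rank and the sum of the Betti numbers. Up to a shift, our tensor product extended by zero is built by these operations from the following sheaves on $\A^1$:
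\begin{itemize}
\item the $\F_i$, which have rank at most $N_i$ and Betti numbers summing to at most $N_i+2$;
\item rank one lisse sheaves of Swan conductor at most $d$;
\item the constant sheaf extended by zero across at most $\sum_iN_i$ points.
\end{itemize}
Since $d\leq N_1+1$, the resulting bound depends only on $f$ and the $N_i$.

We have shown that the convergence holds exactly when no $G_i$ with $N_i\geq2$ is finite, and that (3) holds in that case. Parts (1) and (2) now follow from Theorem \ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-galois}]
The middle extension sheaves $\F_i$ of the $\rho_i$ satisfy the hypotheses of Theorem \ref{main-sheaf} and have the same $L$-functions. For this, and for the passage from automorphic representations, see \cite[\S3]{Sawin}. If $(p,d)=(3,2)$, every $\rho_i$ satisfies (3), and Theorem \ref{main-sheaf}(2) applies.

Otherwise we check that no $\F_i$ is exceptional. Under (1) there are no exceptional sheaves. Exceptional sheaves are lisse on $\A^1$ by Lemma \ref{quadratic} and (F1), which deals with (2). They have finite geometric monodromy by Theorem \ref{finite}(1) and (2), which deals with (3).
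\end{proof}

\end{document}
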